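# Symmetry resolved entanglement in interacting gapped systems in two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symmetry resolved von Neumann entropy $S(q)$ in the unique gapped ground state of a finite-range lattice Hamiltonian with a $U(1)$ symmetry. The interactions, the dimension and the shape of the subsystem are arbitrary. Assuming that unit charges tunnel across a finite fraction of the boundary, of area $N$, we prove that neighbouring typical sectors differ in entropy by $O(1)$, while the total entropy is at least of order $N$. Entanglement is therefore equipartitioned at leading order. Two solvable models show that the bound is optimal: in one $S(q)$ has a finite slope, and in the other it oscillates with the parity of $q$. When the conditional mutual information decays, we determine $S(q)$ up to $o(1)$ and identify the first term that breaks equipartition. It is linear in $q$ in general, and of order $q^2/N$ in the presence of charge conjugation, as for free bosons on a strip.

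## 1. Introduction

A gapped ground state is expected to store its entanglement near the surface that separates the two parts of a bipartition. This area law [1] has recently been proved in two dimensions [2]. When a $U(1)$ charge is conserved, one can also ask how much entanglement remains after the charge $q$ of the subsystem has been measured. The answer is the symmetry resolved entropy $S(q)$ [3, 4]. In critical chains its leading terms do not depend on $q$, a property known as equipartition [5].

Murciano, Ruggiero and Calabrese [6] computed these entropies for two-dimensional free fermions and bosons on a periodic strip. They found equipartition at leading order and obtained the first $q$-dependent term. For massive bosons it is proportional to $q^2/N$, with $N$ the length of the boundary. They left open the precise conditions for equipartition, the general form of the first correction, and the effect of interactions.

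Other results above one dimension concern Fermi gases [7, 8] and conformal or holographic theories [9, 10]. The closest work on interacting gapped phases is Ref. [11], where an analogous expansion for fractional quantum Hall states is deduced from the bulk-boundary correspondence (see also [12]). There is also Monte Carlo evidence for equipartition at the $2+1$ dimensional Ising transition [13]. We know of no proof for general interacting Hamiltonians.

Here we address the three open questions for gapped lattice systems with finite-dimensional sites. Let $S$ be the total entropy, and let $\bar q$ and $\sigma^2$ be the mean and variance of the subsystem charge. From the gap and a non-degeneracy condition on the boundary hopping, we prove that $S\ge cN$ and that

$$|S(q+1)-S(q)|\le C,\qquad |S(q)-S|\le C\sqrt N \tag{1}$$

for $q-\bar q=O(\sqrt N)$ (Theorem 1). Neither bound can be improved, so the equipartition up to $o(1)$ found in free theories is not universal. If the state also has an approximate Markov property, we prove (Theorem 2)

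$$S(q)=S-\frac12\log(2\pi\sigma^2)-\frac\eta2+\beta\,(q-\bar q)+\frac{\eta-1}{2\sigma^2}(q-\bar q)^2+O(N^{-1/2+\varepsilon}), \tag{2}$$

where $\beta$ and $\eta$ are explicit bounded coefficients.

Dimensional reduction is not available for these systems. Its role is taken by the operator that moves one unit of charge across the boundary. This operator has a mean of order $N$ and fluctuations of order $\sqrt N$, so it almost maps each charge sector of the ground state onto the next. The idea is a quantum analogue of the use of unit jumps in classical local limit theorems [14].

Section 2 fixes the notation and recalls the free result. Section 3 derives Eq. (1) and shows that it is sharp, and Section 4 derives Eq. (2). We conclude in Section 5. Three appendices contain auxiliary estimates.

## 2. Recap

### 2.1 Symmetry resolved entanglement entropies

Let $\psi$ be a pure state of definite total charge on $A\cup B$. We write $\langle O\rangle=\langle\psi|O|\psi\rangle$ and $\delta O=O-\langle O\rangle$. The reduced density matrix $\rho_A$ commutes with the charge $Q_A$. The entanglement Hamiltonian is $K=-\log\rho_A$, defined on the support of $\rho_A$, and $S=\langle K\rangle$. We set $\bar q=\langle Q_A\rangle$, $\delta Q=Q_A-\bar q$ and $\sigma^2=\langle\delta Q^2\rangle$.

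The projector onto $Q_A=q$ is

$$\Pi_q=\int_{-\pi}^{\pi}\frac{d\alpha}{2\pi}\,e^{i\alpha(Q_A-q)}, \tag{3}$$

and $p(q)=\langle\Pi_q\rangle$. The entropy of $\rho_A(q)=\Pi_q\rho_A/p(q)$ is

$$S(q)=S+\log p(q)+m(q),\qquad m(q)=\frac{\langle\delta K\,\Pi_q\rangle}{p(q)}. \tag{4}$$

The first charged moment, with its trivial phase removed, is $\chi(\alpha)=\langle e^{i\alpha\delta Q}\rangle$.

### 2.2 Free bosons on a strip

For massive complex bosons, let $Ng(n)$ be the charge variance in the state $\rho_A^n/\mathrm{Tr}\rho_A^n$. The large $N$ result of Ref. [6] is

$$S(q)\simeq S-\frac12\log\big(2\pi Ng(1)\big)+\frac{g'(1)}{2g(1)}-\frac{g'(1)+g(1)}{2Ng(1)^2}\,q^2. \tag{5}$$

## 3. Interacting gapped systems

### 3.1 The model and the bipartition

The lattice is a finite connected graph whose balls $\mathcal B_r(x)$ contain at most $C(1+r)^d$ sites. Each site has a Hilbert space of bounded dimension and a bounded integer charge $q_x$. The Hamiltonian is $H=\sum_X h_X$. The sets $X$ have bounded diameter, and each $h_X$ has bounded norm and conserves the total charge.

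Let $N$ be the number of edges joining $A$ to $B$. At most $CN$ terms cross the cut. We assume $|A|\le N^\nu$ for some fixed $\nu$, which is automatic for finite subsets of $\mathbb Z^d$ with $d\ge2$. The part of $H$ that moves one unit of charge into $A$ is

$$T=\sum_X t_X,\qquad t_X=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}\,e^{-i\alpha}\,e^{i\alpha Q_A}h_Xe^{-i\alpha Q_A}.$$

Only crossing terms contribute, and $[Q_A,T]=T$. We make two assumptions.

- **(G)** The ground state $\psi$, of energy $E_0$, is unique and has a gap $\gamma>0$ independent of the size.
- **(T)** The expectation $\tau=\langle T\rangle$ satisfies $|\tau|\ge vN$ for some fixed $v>0$.

If no term transfers more than one unit of charge, we shall see that (T) is equivalent to $\sigma^2\ge cN$. Some such condition is needed: if only pairs tunnel, half of the sectors are empty.

Constants $c,C>0$ depend only on the bounds just listed and on their subscripts, and $N$ is large. The symbol $O(N^{-\infty})$ means smaller than every inverse power of $N$.

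We use the exponential clustering theorem [15, 16]. Under (G), operators $O,O'$ supported on disjoint sets $X,Y$ satisfy

$$|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C\min(|X|,|Y|)\,\|O\|\|O'\|\,e^{-\mathrm{dist}(X,Y)/\xi}. \tag{6}$$

We write the proofs for spins. They also cover lattice fermions with even $h_X$: Eq. (6) still holds, and ordering the modes region by region makes even operators act on separate tensor factors.

### 3.2 Entanglement spectrum

We first show that $K$ fluctuates on the scale $\sqrt N$. Up to logarithms this is known from Ref. [17], and an estimate close to the one below appears in Ref. [18]. We give a proof because its ingredients are needed again.

Write $\psi=\sum_i\sqrt{\lambda_i}\,|ii\rangle$, with Schmidt vectors of definite charge, and let $K_i=-\log\lambda_i$. For an operator $O$ set $O_{ij}=\langle ii|O|jj\rangle$. Terms contained in $A$ or in $B$ have $O_{ij}=0$ for $i\ne j$. A crossing term is a bounded sum of products $a\otimes b$, and $\sum_j|a_{ij}||b_{ij}|\le\|a\|\|b\|$ by Cauchy–Schwarz. Hence

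$$\sum_{j\neq i}\big(|H_{ij}|+|T_{ij}|+|T_{ji}|\big)\le CN\quad\text{for every } i. \tag{7}$$

Let $f$ be an operator on $A$ that is diagonal in the Schmidt basis, with real entries $f_i$. The eigenvalue equation gives $\sum_j(H-E_0)_{ij}\sqrt{\lambda_j}=0$. Together with the gap, this yields

$$\gamma\langle\delta f^2\rangle\le\langle f(H-E_0)f\rangle=-\frac12\sum_{i\ne j}\sqrt{\lambda_i\lambda_j}\,H_{ij}\,(f_i-f_j)^2. \tag{8}$$

For $f=Q_A$, Eqs. (7) and (8) give $\sigma^2\le CN$. If only unit charges are transferred, the right-hand side of (8) equals $-\mathrm{Re}\,\tau$, so $\sigma^2\ge cN$ implies (T).

Now take $f=e^{s\,\delta K/2}$ with $|s|\le1/4$, and put $\Delta=K_i-K_j$. Then

$$\sqrt{\lambda_i\lambda_j}\,(f_i-f_j)^2=\frac{2\sinh^2(s\Delta/4)}{\cosh((1-s)\Delta/2)}\,(\lambda_if_i^2+\lambda_jf_j^2)\le Cs^2(\lambda_if_i^2+\lambda_jf_j^2).$$

The function $\mathcal M(s)=\langle e^{s\,\delta K}\rangle$ therefore obeys $\mathcal M(s)-\mathcal M(s/2)^2\le C_1(N/\gamma)s^2\mathcal M(s)$, with $C_1$ independent of $\gamma$. Set $s_0=\min\{1/4,\sqrt{\gamma/(8C_1N)}\}$. For $|s|\le s_0$ we get $\log\mathcal M(s)\le2\log\mathcal M(s/2)+2C_1Ns^2/\gamma$. Iterating as in Ref. [19], and using $\mathcal M'(0)=0$, gives $\log\mathcal M(s)\le 4C_1Ns^2/\gamma\le 1/2$. Thus

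$$\mathcal M(\pm s_0)\le2,\qquad \langle|\delta K|^k\rangle\le C_kN^{k/2}. \tag{9}$$

Jensen's inequality gives $p(q)e^{\pm s_0m(q)}\le2$. By Eq. (4), every sector with $p(q)>0$ satisfies

$$|S(q)-S|\le C\Big(1+\sqrt{N/\gamma}\Big)\log\frac{2}{p(q)}, \tag{10}$$

with $C$ independent of $\gamma$. This bound does not compare neighbouring sectors. For that we need the charged moments.

### 3.3 Charged moments

Clustering implies that any product $\mathcal W$ of $k$ factors, each equal to $\delta T$ or $\delta T^\dagger$, satisfies

$$\|\mathcal W\psi\|\le C_kN^{k/2}. \tag{11}$$

The proof is in Appendix A, and it applies to any partial sum of the $t_X$. Since $\tau=\langle[\delta Q,\delta T]\rangle$, we have $|\tau|\le C\sigma\sqrt N$. So (T) gives $cN\le\sigma^2\le CN$.

**Large $\alpha$.** Let $W$ be an operator with $TW=e^{-i\alpha}WT$, for instance $W=e^{i\alpha\delta Q}$. Then $(1-e^{-i\alpha})\tau W=e^{-i\alpha}W\delta T-\delta T\,W$. Left and right multiplications commute, so iteration gives

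$$[(1-e^{-i\alpha})\tau]^{k}\,W=\sum_{j=0}^k\binom kj(-1)^je^{-i\alpha(k-j)}\,\delta T^{\,j}\,W\,\delta T^{\,k-j}.$$

Let $\phi$ be one of the vectors $\psi$, $N^{-1/2}\delta T\psi$ or $N^{-1/2}\delta T^\dagger\psi$. From (T) and Eq. (11) we obtain, for every $k$ and $|\alpha|\le\pi$,

$$|\langle\phi|W|\phi\rangle|\le C_k\|W\|\,(1+N\alpha^2)^{-k}. \tag{12}$$

Inserting this in Eq. (3) gives, for all $q$,

$$p(q)\le \frac C{\sqrt N},\qquad|p(q+1)-p(q)|\le\frac CN,\qquad\|\Pi_q\delta T\psi\|^2+\|\Pi_q\delta T^\dagger\psi\|^2\le C\sqrt N. \tag{13}$$

**Small $\alpha$.** Fix a small $\varepsilon>0$ and let $r=\lceil N^\varepsilon\rceil$. We write $N^{a+}$ for $N^{a+C\varepsilon}$, where $C$ is independent of $\varepsilon$. Consider $O=\sum_{x\in A}O_x$, with $O_x$ Hermitian, supported in $A\cap\mathcal B_r(x)$, and $\|O_x\|\le Cr^d$. We claim that $\langle\delta O\,\delta Q^2\rangle=O(N^{1+})$ and that

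$$\langle\delta O\,e^{i\alpha\delta Q}\rangle=\Big[i\alpha\langle\delta O\,\delta Q\rangle-\frac{\alpha^2}2\langle\delta O\,\delta Q^2\rangle\Big]\chi(\alpha)+O(N^{1+}|\alpha|^3)+O(N^{-\infty}). \tag{14}$$

The argument follows Tikhomirov's method [20] and treats each $O_x$ separately. On $\psi$, any function of $Q_A$ can be replaced by a function of $Q_B$ of no larger norm. By Eq. (6), sites farther than $2r$ from $B$ thus contribute $O(N^{-\infty})$ to each expectation in (14). At most $CNr^d$ sites remain.

For one of these sites, let $Y_j$ be the centred charge of $A\cap\mathcal B_{(j+1)r}(x)$. Define

$$G_0=\delta O_x,\qquad G_j=\delta G_{j-1}\,(1-e^{-i\alpha Y_j}).$$

The operator $G_j$ is supported in $\mathcal B_{(j+1)r}(x)$, and $\|G_j\|\le C_jr^d(r^d|\alpha|)^j$. We have the identity

$$G_{j-1}e^{i\alpha\delta Q}=\langle G_{j-1}\rangle e^{i\alpha\delta Q}+G_je^{i\alpha\delta Q}+\delta G_{j-1}\,e^{i\alpha(\delta Q-Y_j)}.$$

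The two factors in the last term are at distance at least $r$, so its expectation is $O(N^{-\infty})$. Three iterations give

$$\langle G_0e^{i\alpha\delta Q}\rangle=\big(\langle G_1\rangle+\langle G_2\rangle\big)\chi(\alpha)+O(r^{4d}|\alpha|^3)+O(N^{-\infty}).$$

Expanding the exponentials,

$$\langle G_1\rangle+\langle G_2\rangle=i\alpha\langle G_0Y_1\rangle-\frac{\alpha^2}{2}\langle G_0(2Y_1Y_2-Y_1^2)\rangle+O(r^{4d}|\alpha|^3).$$

By clustering, $\langle G_0Y_1\rangle=\langle G_0\delta Q\rangle+O(N^{-\infty})$. Moreover,

$$\delta Q^2=(2Y_1Y_2-Y_1^2)+(\delta Q-Y_1)^2+2Y_1(\delta Q-Y_2),$$

and the last two terms, multiplied by $G_0$, have expectation $O(N^{-\infty})$. Summing over $x$ proves both claims.

For $O=Q_A$, Eq. (14) becomes $\chi'=-\sigma^2\alpha\chi+O(N^{1+}\alpha^2)+O(N^{-\infty})$. Integration gives

$$\chi(\alpha)=e^{-\sigma^2\alpha^2/2}+O(N^{1+}|\alpha|^3)+O(N^{-\infty}). \tag{15}$$

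### 3.4 Symmetry resolution

For real $z$ define

$$P(z)=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}e^{-i\alpha z}\chi(\alpha),\qquad P_0(z)=\frac{e^{-z^2/2\sigma^2}}{\sqrt{2\pi\sigma^2}},$$

so that $p(q)=P(q-\bar q)$. We use Eq. (15) for $|\alpha|\le N^{-1/2+\varepsilon}$ and Eq. (12) elsewhere. This gives

$$\partial_z^j(P-P_0)=O(N^{-1-j/2+}),\qquad j=0,1,2. \tag{16}$$

In particular, for any fixed $R$,

$$p(q)\ge c_RN^{-1/2}\qquad\text{if } |q-\bar q|\le R\sqrt N. \tag{17}$$

It remains to control $m(q)$. Let $u_f(q)=\langle f\,\Pi_q\rangle$, with $f$ diagonal as in Section 3.2. We evaluate $\langle\Pi_{q+1}[f,T]\Pi_q\rangle$ in two ways: in the Schmidt basis, and by using $T\Pi_q=\Pi_{q+1}T$ with $T=\tau+\delta T$. The result is the exact relation

$$\tau\,[u_f(q+1)-u_f(q)]=\sum_{i\in q+1,\;j\in q}\sqrt{\lambda_i\lambda_j}\,T_{ij}(f_i-f_j)-\langle f\,\Pi_{q+1}\delta T\rangle+\langle\delta T\,\Pi_qf\rangle, \tag{18}$$

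where $j\in q$ means that the Schmidt vector $j$ has charge $q$. We apply it twice.

First take $f=\delta K^2$. Since $\sqrt{\lambda_i\lambda_j}=\max(\lambda_i,\lambda_j)\,e^{-|K_i-K_j|/2}$, we have

$$\sqrt{\lambda_i\lambda_j}\,|f_i-f_j|\le C\lambda_i(1+|\delta K_i|)+C\lambda_j(1+|\delta K_j|).$$

Sum the modulus of Eq. (18) over all $q$. By Eqs. (7) and (9), the first term gives at most $CN\langle1+|\delta K|\rangle\le CN^{3/2}$. By Cauchy–Schwarz, the other two give at most $\|\delta K^2\psi\|(\|\delta T\psi\|+\|\delta T^\dagger\psi\|)\le CN^{3/2}$. So the total variation of $u_f$ is at most $C\sqrt N$. As $u_f$ vanishes for large $|q|$,

$$\|\Pi_q\,\delta K\psi\|^2\le C\sqrt N\qquad\text{for all }q. \tag{19}$$

With Eq. (17), this gives $|m(q)|\le C_R\sqrt N$ for $|q-\bar q|\le R\sqrt N$.

Next take $f=\delta K$, for which $u_f(q)=p(q)m(q)$. Now $\sqrt{\lambda_i\lambda_j}\,|f_i-f_j|\le\lambda_i+\lambda_j$. The first term in Eq. (18) is then at most $CN[p(q)+p(q+1)]\le C\sqrt N$. By Eqs. (13) and (19), each of the other two is at most $CN^{1/4}N^{1/4}$. Therefore $|u_f(q+1)-u_f(q)|\le CN^{-1/2}$, and

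$$|m(q+1)-m(q)|\le\frac{|u_f(q+1)-u_f(q)|+|m(q)|\,|p(q+1)-p(q)|}{p(q+1)}\le C_R.$$

Finally, Eqs. (13) and (17) give $\log[p(q+1)/p(q)]=O(N^{-1/2})$ and $\log p(q)=O(\log N)$. We insert these estimates in Eq. (4) and add the lower bound on $S$ from Appendix B.

**Theorem 1.** *In the setting of Section 3.1, assume (G) and (T). Then $S\ge cN$. For every $R$, all large $N$ and all $|q-\bar q|\le R\sqrt N$,*

$$|S(q+1)-S(q)|\le C_R,\qquad|S(q)-S|\le C_R\sqrt N.$$

*Moreover, by Eq. (10), $S(q)/S\to1$ along any sequence of sectors with $\log p(q)=o(\sqrt N)$.*

Thus two typical sectors whose charges differ by a fixed amount share every divergent term of the entropy. No upper bound on $S$ was used.

Eq. (10) needs only the gap at fixed total charge, so it also constrains gapless systems. For linear size $L$, with $N\propto L^{d-1}$ and $\gamma\ge c/L$, it gives $S(q)-S=O(L^{d/2}\log L)$ in all sectors of polynomial weight. This is $o(N)$ for $d\ge3$.

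### 3.5 Exact checks

**A finite slope.** Put three qubits on each site of a large periodic square lattice. The trimer at $x$ consists of the first qubit of $x$, the second of $x+e_1$ and the third of $x+e_2$. Let $H$ be the sum over trimers of $1-|\varphi\rangle\langle\varphi|$, with $\varphi=(|100\rangle+|010\rangle+|001\rangle)/\sqrt3$. This Hamiltonian is translation invariant and has gap 1.

Take the triangle $A=\{x_1,x_2\ge0,\ x_1+x_2\le L\}$. It cuts $M=3(L+1)$ trimers, and each of them has exactly one qubit in $A$, occupied with probability $1/3$. Also $\tau=-2M/9$, so (T) holds. Let $k$ be the number of particles on these $M$ qubits, which equals $q$ up to a constant. Then

$$S(q)=\log\binom Mk=S+(q-\bar q)\log2+\log p(q). \tag{20}$$

Both bounds of Theorem 1 are attained in order of magnitude.

This example also explains why we consider only the von Neumann entropy. Each sector has a flat spectrum, so the resolved Rényi entropy is $S_n(q)=\log\binom Mk$ for all $n$. The total one is $S_n=\frac M{1-n}\log[(1/3)^n+(2/3)^n]$. Hence $S_n(\bar q)/S_n$ does not tend to 1 for any $n\ne1$.

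**A parity oscillation.** One might expect that a symmetry between positive and negative charge fluctuations restores equipartition up to $o(1)$. It does not.

Consider an open cylinder of even circumference $N$, cut into a left half $A$ and a right half $B$. In each column of horizontal bonds, the bond in row $y$ carries the following variables:

- a dimer $(|10\rangle+|01\rangle)/\sqrt2$ of charged qubits, with occupation $n_y$ at its left end;
- a neutral qutrit $a_y$ at its left end, in the state $|0\rangle$;
- a neutral qutrit $b_y$ at its right end, in the uniform superposition.

To this product state apply the commuting gates

$$a_y\mapsto a_y+b_{y+1}-(-1)^{n_y}b_y\pmod 3.$$

Conjugating the projector Hamiltonian of the product state by these gates gives a finite-range, $U(1)$ symmetric Hamiltonian. It is translation invariant in the bulk, has gap 1, and has $\tau=-N/4$.

Only one column is entangled across the cut. There, the configuration in $B$ determines the one in $A$, so $\rho_A$ is diagonal. At fixed $n_1,\dots,n_N$, the vector $a$ is uniform on the image of the linear map $b\mapsto a$. The kernel consists of the solutions of $b_{y+1}=(-1)^{n_y}b_y$ around the ring. It has three elements if $k=\sum_yn_y$ is even, and one if $k$ is odd. Therefore

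$$S(q)=\log\binom Nk+N\log3-\frac{1+(-1)^k}2\log3, \tag{21}$$

with $k-N/2=q-\bar q$.

The distribution $p(q)$ is a symmetric binomial, and $S(q)$ is even in $q-\bar q$. Yet neighbouring typical sectors differ by $\pm\log3+o(1)$. Replacing 3 by a larger odd integer makes the jump as large as desired. The effect comes from a constraint that involves the whole boundary, as in the spurious topological entanglement entropy [21]. Here the constraint is switched on and off by the parity of the charge.

## 4. Ground states with a Markov property

### 4.1 Locality of the entanglement Hamiltonian

To go beyond Theorem 1 we must exclude constraints of the type just found. Order the sites of $A$. Let $\mathcal P_x$ be the set of sites that precede $x$, and let $Z_{x,r}=\mathcal P_x\cap\mathcal B_r(x)$. The conditional mutual information is $I(X:Y|Z)=S_{XZ}+S_{ZY}-S_Z-S_{XZY}$, where $S_X$ is the entropy of the region $X$. We assume:

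- **(M)** For some ordering, $I(x:\mathcal P_x\setminus Z_{x,r}\,|\,Z_{x,r})\le C_kr^{-k}$ for all $x\in A$, $r\ge1$ and $k$.

This is an approximate form of the Markov property used in the entanglement bootstrap [22]. The exact property is known to make $K$ a sum of local terms [23].

Appendix C shows that (M) provides Hermitian operators $\kappa_{x,r}$, supported in $A\cap\mathcal B_r(x)$, such that

$$\|\kappa_{x,r}\|\le Cr^d,\qquad\|(\kappa_{x,r+1}-\kappa_{x,r})\psi\|\le C_kr^{-k},\qquad K\psi=\sum_{x\in A}\lim_{r\to\infty}\kappa_{x,r}\psi. \tag{22}$$

The coefficients in Eq. (2) are

$$\beta=\frac{\langle\delta K\,\delta Q\rangle}{\sigma^2},\qquad\eta=\frac{\langle(\delta K-\beta\,\delta Q)\,\delta Q^2\rangle}{\sigma^2}. \tag{23}$$

Eq. (9) gives $\beta=O(1)$. To bound $\eta$, let $\Gamma_{x,r}=\delta\kappa_{x,r}-\delta\kappa_{x,r-1}$, with $\kappa_{x,0}=0$. Since $\delta Q\,\psi=-\delta Q_B\psi$,

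$$\langle\delta K\,\delta Q^2\rangle=\sum_{x\in A}\sum_{r\ge1}\sum_{y,y'\in B}\langle\Gamma_{x,r}\,\delta q_y\,\delta q_{y'}\rangle.$$

Let $\ell$ be the larger of $\mathrm{dist}(x,y)$ and $\mathrm{dist}(x,y')$. By Eq. (22), each term is at most $C_kr^{-k}$. If $\ell\ge4r$, one of the three centred factors lies at distance at least $\ell/4$ from the other two, and Eq. (6) applies. In both cases the term is at most $C_k(r+\ell)^{-k}$.

A shortest path from $x$ to $y$ uses one of the $N$ boundary edges, so the sum is $O(N)$. The same argument gives $\langle\delta Q^3\rangle=O(N)$. Hence $\eta=O(1)$.

### 4.2 Charged moments

Define $F(\alpha)=\langle(\delta K-\beta\,\delta Q)\,e^{i\alpha\delta Q}\rangle$. With $r=\lceil N^\varepsilon\rceil$, set $O_x=\kappa_{x,r}-\beta q_x$. By Eq. (22), $\sum_xO_x$ and $K-\beta Q_A$ agree on $\psi$ up to $O(N^{-\infty})$.

We can therefore use Eq. (14), whose linear term vanishes by the choice of $\beta$. With Eq. (15) we find, for $|\alpha|\le N^{-1/2+\varepsilon}$,

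$$F(\alpha)=-\tfrac12\eta\sigma^2\alpha^2e^{-\sigma^2\alpha^2/2}+O(N^{1+}|\alpha|^3)+O(N^{-\infty}). \tag{24}$$

For larger $|\alpha|$, fix $x$ and remove from $T$ the $O(r^d)$ terms that meet $\mathcal B_r(x)$. The remaining sum commutes with $O_x$, satisfies Eq. (11), and has an expectation of modulus at least $vN/2$. So Eq. (12) holds for $W=\delta O_x\,e^{i\alpha\delta Q}$. Summing over $x$ gives $F(\alpha)=O(N^{-\infty})$ for $N^{-1/2+\varepsilon}\le|\alpha|\le\pi$.

### 4.3 Symmetry resolution

Let $w(z)=\int_{-\pi}^\pi\frac{d\alpha}{2\pi}e^{-i\alpha z}F(\alpha)$. As for Eq. (16),

$$\partial_z^j\big(w-\tfrac12\eta\sigma^2P_0''\big)=O(N^{-1-j/2+}),\qquad j=0,1,2. \tag{25}$$

By Eq. (4), $S(q)$ is the value at $z=q-\bar q$ of

$$\Sigma(z)=S+\beta z+\log P(z)+\frac{w(z)}{P(z)}.$$

Let $\Sigma_0$ be the same expression with $P$ replaced by $P_0$ and $w$ by $\frac12\eta\sigma^2P_0''$. Since $\sigma^2P_0''/P_0=z^2/\sigma^2-1$, the function $\Sigma_0$ is the explicit part of Eq. (2).

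For $|z|\le R\sqrt N$ the function $\sigma P_0$ is bounded below. Eqs. (16) and (25) then give

$$\partial_z^j(\Sigma-\Sigma_0)=O(N^{-(1+j)/2+}),\qquad j=0,1,2.$$

Call the bipartition *symmetric* if the joint distribution of $K$ and $\delta Q$ is invariant under $\delta Q\to-\delta Q$. This holds when $\psi$ has an on-site charge conjugation symmetry. It also holds when a lattice symmetry of $\psi$ exchanges $A$ and $B$.

In the symmetric case $\beta=0$, and $P$ and $w$ are even. Then $\Sigma-\Sigma_0$ is even, and its derivative is $O(|z|N^{-3/2+})$. As $\varepsilon$ is arbitrary, we have proved the following.

**Theorem 2.** *In the setting of Section 3.1, assume (G), (T) and (M). Fix $R$ and $\varepsilon>0$. Then $\beta$ and $\eta$ are bounded, and Eq. (2) holds uniformly for $|q-\bar q|\le R\sqrt N$. For two such sectors, with $z=q-\bar q$ and $z'=q'-\bar q$,*

$$S(q)-S(q')=\beta(z-z')+\frac{\eta-1}{2\sigma^2}(z^2-z'^2)+O(|z-z'|\,N^{-1+\varepsilon}). \tag{26}$$

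*If the bipartition is symmetric, then*

$$S(q)-S(q')=(z^2-z'^2)\Big[\frac{\eta-1}{2\sigma^2}+O(N^{-3/2+\varepsilon})\Big]. \tag{27}$$

Under these assumptions, neighbouring typical sectors have the same entropy up to $o(1)$ if and only if $\beta\to0$. The coefficient $\beta$ acts as a chemical potential for the entanglement spectrum.

To compare with the free result, note that the charge variance in $\rho_A^n/\mathrm{Tr}\rho_A^n$ has derivative $-\langle\delta K\,\delta Q^2\rangle$ at $n=1$. In the notation of Section 2.2, this means $\sigma^2=Ng(1)$ and, for $\beta=0$, $\eta=-g'(1)/g(1)$. Eq. (2) then coincides term by term with Eq. (5).

The trimer model satisfies (M), with $\beta=\log2$ and $\eta=0$, in agreement with Eq. (20). The model of Eq. (21) violates Eq. (26), so (M) cannot be dropped.

### 4.4 A family of interacting models

We now exhibit interacting states for which all three assumptions can be verified. On a periodic hypercubic lattice, put one qubit at each end of every bond $e$, and let

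$$\psi\propto e^{-\frac12\sum_xV_x}\bigotimes_e\big(|10\rangle+|01\rangle\big),$$

where $V_x$ is any real function of the occupations at site $x$. Each bond carries one binary variable, and these variables have the Gibbs law $e^{-\sum_xV_x}$, up to normalisation. We take $\max|V_x|$ below a constant that depends only on $d$, so that Dobrushin's uniqueness condition holds [24].

For $e=(x,y)$, let $1-h_e$ project the two qubits of $e$ onto the vector $e^{-(V_x+V_y)/2}(|10\rangle+|01\rangle)$. This vector depends on the other occupations at $x$ and $y$. The nearest-neighbour Hamiltonian $\sum_eh_e$ is at least 1 whenever a bond is empty or doubly occupied. On the remaining states it is equivalent to the heat-bath generator of the Gibbs law, which is gapped [25]. Each cut bond adds to $\tau$ a negative amount bounded away from zero. So (G) and (T) hold.

A region $X$ and its complement both hold a copy of the variables on the cut bonds $\partial X$. Given these variables, the two sides are independent. Hence $S_X$ is their Shannon entropy $H_{\rm Sh}(\partial X)$. For $x\notin X$, with $E=\partial X\setminus\partial x$,

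$$S_{X\cup x}-S_X=H_{\rm Sh}(\partial x\setminus\partial X\,|\,E)-H_{\rm Sh}(\partial x\cap\partial X\,|\,E).$$

By Dobrushin's comparison theorem [24], changing $E$ beyond distance $r-1$ from $x$ changes these conditional laws by $O(e^{-cr})$. Comparing $X=\mathcal P_x$ with $X=Z_{x,r}$ proves (M) for every region and every ordering.

## 5. Conclusions

We have shown that equipartition of the von Neumann entropy at leading order follows from the gap and from charge tunnelling across the boundary. It requires no free-particle structure, translation invariance or special geometry.

The finer statement, that the sectors agree up to $o(1)$, can fail in two ways. A correlation between charge and entanglement energy produces a linear term. A non-local constraint along the boundary can produce a parity oscillation. When the Markov property holds and the bipartition is symmetric, both are absent, and the $q^2/N$ law of Ref. [6] holds in the interacting system.

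Our proofs require finite-dimensional sites, so they do not apply directly to oscillator lattices, and they do not cover Fermi surfaces. The Markov property is an assumption of Theorem 2, verified here only for the trimer model and the models of Section 4.4. It would be useful to prove it for all weak perturbations of a product state. A second open problem is to find conditions under which the Rényi entropies are equipartitioned, since the trimer model rules out a general statement.

## Appendix A. Moments of the hopping operator

The quantity $\|\mathcal W\psi\|^2$ is a sum of expectations of products of $2k$ centred operators, each taken from a crossing term. For a given product, let $\ell$ be the largest distance from the support of one factor to the union of the other supports. If $\ell>0$, that factor commutes with the rest, and Eq. (6) bounds the expectation by $C_ke^{-\ell/\xi}$. For $\ell=0$ this bound is trivial.

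Join two factors when their supports are within distance $\ell$. The resulting graph has no isolated vertex, so it has at most $k$ components. There are thus at most $C_kN^k(1+\ell)^{2kd}$ products with a given $\ell$. Summing over $\ell$ gives Eq. (11).

## Appendix B. Lower bound on the total entropy

By (T), at least $cN$ terms satisfy $|\langle t_X\rangle|\ge c$. Among them choose $M\ge cN/\ell^d$ whose supports $X_i$ are at mutual distance at least $\ell$. Write $A_i=X_i\cap A$ and $B_i=X_i\cap B$.

The state $\rho_{A_i}$ commutes with the charge of $A_i$, so $t_{X_i}$ has zero expectation in $\rho_{A_i}\otimes\rho_{B_i}$. Pinsker's inequality then gives a mutual information $I(A_i:B_i)\ge c_1$, with $c_1$ independent of $\ell$.

Let $A_{<i}=A_1\cup\dots\cup A_{i-1}$. Expanding in a basis of operators on $A_i$, Eq. (6) gives

$$\|\rho_{A_iA_{<i}}-\rho_{A_i}\otimes\rho_{A_{<i}}\|_1\le Ce^{-\ell/\xi}.$$

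The Alicki–Fannes continuity bound [26] depends only on the dimension of $A_i$. It yields $I(A_i:A_{<i})\le c_1/4$ for a large fixed $\ell$, and the same holds in $B$. By monotonicity and subadditivity,

$$2S=I(A:B)\ge\sum_{i=1}^M\big[I(A_i:B_i)-I(A_i:A_{<i})-I(B_i:B_{<i})\big]\ge \frac{c_1M}2\ge cN.$$

## Appendix C. From the Markov property to local terms

For a region $X$ of Hilbert space dimension $D_X$ and for $0<\theta<1/2$, define

$$K_X=-\log\rho_X,\qquad K_X^\theta=-\log[(1-\theta)\rho_X+\theta/D_X].$$

Then $\|K_X^\theta\|\le\log(D_X/\theta)$. We also have $\|(K_X^\theta-K_X)\psi\|^2\le C\theta$. Indeed, on an eigenvalue $\lambda\ge1/D_X$ the two logarithms differ by at most $2\theta$. On a smaller one they differ by at most $\log(1+\theta/(D_X\lambda))\le\sqrt{\theta/(D_X\lambda)}$.

Set $\kappa_{x,r}=K^\theta_{xZ}-K^\theta_Z$, with $Z=Z_{x,r}$ and $\theta=e^{-r}$. The first bound in Eq. (22) is immediate. As $r\to\infty$, $\kappa_{x,r}\psi$ tends to $(K_{x\mathcal P_x}-K_{\mathcal P_x})\psi$, and the sum over $x$ telescopes to $K\psi$.

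For the second bound, let $Y=Z_{x,r+1}\setminus Z$ and $\tilde\rho=(1-\theta)\rho_{xZY}+\theta/D_{xZY}$. Up to an error $O(e^{-r/2})$ on $\psi$, the difference $\kappa_{x,r}-\kappa_{x,r+1}$ equals

$$\mathcal D=\log\tilde\rho-\log\Omega,\qquad\Omega=\exp(\log\tilde\rho_{xZ}+\log\tilde\rho_{ZY}-\log\tilde\rho_Z).$$

Lieb's triple matrix inequality gives $\mathrm{Tr}\,\Omega\le1$ [27].

The number $\tilde I=\mathrm{Tr}\,\tilde\rho\,\mathcal D$ is the conditional mutual information $I(x:Y|Z)$ of $\tilde\rho$. The regularisation changes each entropy by $O(r^de^{-r})$. So (M) and strong subadditivity give $\tilde I\le C_kr^{-k}$.

Let $\tilde\lambda_i,|i\rangle$ and $\omega_j,|j\rangle$ be the eigenvalues and eigenvectors of $\tilde\rho$ and $\Omega$. As in Ref. [28], let the random variable $\mathcal L$ take the value $\log(\tilde\lambda_i/\omega_j)$ with probability $\tilde\lambda_i|\langle i|j\rangle|^2$. Then

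$$\mathbb E\,\mathcal L=\tilde I,\qquad\mathbb E\,\mathcal L^2=\mathrm{Tr}\,\tilde\rho\,\mathcal D^2,\qquad\mathbb E\,e^{-\mathcal L}=\mathrm{Tr}\,\Omega\le1.$$

Since $|\mathcal L|\le Cr^d$, we have $\mathcal L^2\le Cr^d(e^{-\mathcal L}-1+\mathcal L)$. Using $\rho_{xZY}\le2\tilde\rho$, we conclude that

$$\|\mathcal D\psi\|^2\le2\,\mathbb E\,\mathcal L^2\le Cr^d\tilde I.$$

This decays faster than any power of $r$, which completes the proof of Eq. (22).
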